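\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem*{corintro}{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\idim}{idim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\sgldim}{sgldim}
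\DeclareMathOperator{\domdim}{domdim}
\DeclareMathOperator{\codomdim}{codomdim}
\DeclareMathOperator{\rmod}{mod}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[QF-1 higher Auslander algebras]{QF-1 higher Auslander algebras and the strong global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for algebras of dominant dimension at least two and global dimension at most three, the QF-1 property is detected by the modules of length at most two. This extends a criterion of Cruz and Marczinzik for higher Auslander algebras, and we show that their criterion fails in every global dimension at least four. We also disprove their QF-1 conjecture in every even global dimension at least four. For the higher Auslander algebras of $d$-representation-finite algebras we give a finite test that is valid in all dimensions, and we prove that such an algebra is QF-1 exactly when its costable algebra has strong global dimension at most $d$.
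\end{abstract}

\maketitle

\section{Introduction}

Over a quasi-Frobenius algebra, every faithful module has the double centraliser property. Thrall \cite{T} called the algebras sharing this feature \emph{QF-1 algebras}. By a theorem of Morita \cite{Mo}, a finite-dimensional algebra $A$ of positive dominant dimension is QF-1 if and only if $\domdim A\geq 2$ and
\begin{equation}\label{eq:morita}
\domdim X+\codomdim X\geq 1
\end{equation}
for every indecomposable module $X$. There are usually infinitely many such $X$, so one would like to replace \eqref{eq:morita} by a finite test.

Cruz and Marczinzik \cite{CM} studied this question for \emph{higher Auslander algebras}, the algebras with $2\leq g:=\gldim A=\domdim A<\infty$. Their tool is the Auslander-Buchsbaum formula $\pdim X+\domdim X=g$. It turns \eqref{eq:morita} into the statement that no indecomposable module has both projective and injective dimension $g$. They classified the QF-1 algebras with $g=2$ over an algebraically closed field and asked for a classification in general \cite[Theorem B and Problem 1.2]{CM}.

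To describe their criterion, let $\cU$ be the set of simple modules whose projective cover is not injective, and let $\cV$ be the set of simple modules whose injective hull is not projective. Let $\overline{A}$ and $\underline{A}$ be the largest quotients of $A$ with all composition factors in $\cU$ and in $\cV$, respectively. These are the \emph{costable} and the \emph{stable} algebra of $A$. A QF-1 higher Auslander algebra satisfies the following two conditions:
\begin{enumerate}
\item[(C1)] $\idim_A \underline{A}\leq g-1$.
\item[(C2)] No indecomposable projective non-injective module has a composition factor in $\cV$.
\end{enumerate}
Theorem C of \cite{CM} states that (C1) and (C2) together are sufficient. The \emph{QF-1 conjecture} \cite[Conjecture 4.1]{CM} predicts that (C1) alone is sufficient when $g$ is even. The conjecture holds for $g=2$ by work of Zito \cite{Z}. Han, Shen and Zhou \cite{HSZ} proved it for Nakayama algebras, and they report an independent proof of that case by Cruz, Marczinzik and coauthors.

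In this article we determine the dimensions in which these two statements hold, and we give a different test for higher dimensions. Our first result strengthens \cite[Theorem C]{CM} for $g\leq 3$. The algebra need not be a higher Auslander algebra, and only the vertices and arrows of its quiver have to be inspected.

\begin{thmintro}[see Theorem \ref{thm:three}]\label{thmA}
Let $A$ be an algebra with $\domdim A\geq 1$ and $\gldim A\leq 3$. Then $A$ is QF-1 if and only if $\domdim A\geq 2$ and
$$\Hom_A(T,S)=0=\Ext_A^1(T,S)\quad\text{for all } T\in\cU \text{ and } S\in \cV.$$
\end{thmintro}

The bound $3$ cannot be raised, even for higher Auslander algebras satisfying (C2).

\begin{thmintro}[see Propositions \ref{prop:conj} and \ref{prop:dup}]\label{thmB}
The following hold over every field.
\begin{enumerate}
\item For every $g\geq 3$ there is a special biserial higher Auslander algebra of global dimension $g$, with $4g-1$ simple modules, that satisfies \textup{(C1)}, fails \textup{(C2)} and is not QF-1.
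\item For every $g\geq 4$ there is a higher Auslander algebra of global dimension $g$ that satisfies \textup{(C1)} and \textup{(C2)} and is not QF-1.
\end{enumerate}
\end{thmintro}

Thus the QF-1 conjecture holds only for $g=2$, and the sufficiency statement in \cite[Theorem C]{CM} holds exactly for $g\leq 3$. The proof given there treats the injective hull of an indecomposable module of dominant dimension zero as indecomposable, which it need not be. This does not affect the results of \cite{CM} that we use.

The QF-1 algebras with $g=2$ found in \cite[Theorem B]{CM} are Auslander algebras of hereditary algebras. In higher dimensions, the part of the representation-finite hereditary algebras is played by the $d$-representation-finite algebras. Our third result decides the QF-1 property for their higher Auslander algebras. Recall that the \emph{strong global dimension} of an algebra is the supremum of the lengths of its indecomposable minimal bounded complexes of projective modules.

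\begin{thmintro}[see Theorem \ref{thm:test}]\label{thmC}
Let $A$ be the higher Auslander algebra of a $d$-representation-finite algebra. The following are equivalent:
\begin{enumerate}
\item $A$ is QF-1.
\item The algebra $\overline{A}$ has strong global dimension at most $d$.
\item There is an integer-valued function $h$ on the simple $A$-modules such that
\begin{enumerate}
\item[(H1)] $h(S)-h(T)\in\{k-1,k\}$ whenever $\Ext_A^k(S,T)\neq 0$;
\item[(H2)] $h(\tp Q)-h(\soc Q)\leq 2$ for every indecomposable projective-injective module $Q$;
\item[(H3)] $h(S)>h(T)$ for all $S\in\cV$ and $T\in\cU$.
\end{enumerate}
\item There is a splitting torsion pair $(\cT,\cF)$ in $\rmod A$ with $\cV\subseteq\cT$ and $\cU\subseteq\cF$.
\end{enumerate}
\end{thmintro}

Condition (3) is a finite system of inequalities of the form $h(S)-h(T)\leq c$. It is solvable exactly when the associated weighted directed graph has no cycle of negative weight, so it is a finite test. Condition (2) allows us to apply a theorem of Happel and Zacharia \cite{HZ}, with the following consequence for the classification problem.

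\begin{corintro}[see Corollary \ref{cor:class}]
Over an algebraically closed field, the costable algebras of the QF-1 algebras in Theorem \ref{thmC} are precisely the algebras derived equivalent to a Dynkin path algebra or to a tubular canonical algebra. Each of them occurs for infinitely many $d$, and $A$ is determined by $\overline{A}$ and $d$.
\end{corintro}

Theorem \ref{thmC} does not extend as it stands to all higher Auslander algebras, see Example \ref{ex:cyclic}. We leave the following open.

\begin{problem}
Find a finite test for the QF-1 property of those higher Auslander algebras of global dimension at least four that do not come from a $d$-representation-finite algebra.
\end{problem}

\section{Preliminaries}

Apart from repetitive algebras, all algebras are basic and finite-dimensional over a field $K$. Modules are finite-dimensional right modules, and $D=\Hom_K(-,K)$. The algebra $A$ is connected and not semisimple. We refer to \cite{ASS} for standard notions.

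\subsection{Dominant dimension and QF-1 algebras}
A module has dominant dimension zero if and only if it has a submodule in $\cV$. It has codominant dimension zero if and only if it has a quotient in $\cU$. We use the QF-1 property only through Morita's criterion \eqref{eq:morita}, see also \cite[Theorem 2.2]{CM}. We need the following formulas from \cite[Theorem A and Corollary 3.9]{CM}. The first one goes back to \cite{APT}.

\begin{theorem}\label{thm:AB}
Let $X$ be an $A$-module that is not projective-injective.
\begin{enumerate}
\item $\domdim X=\inf\{n\geq 0\mid \Ext_A^n(\underline{A},X)\neq 0\}$.
\item If $A$ is a higher Auslander algebra of global dimension $g$, then
$$\pdim X+\domdim X=g=\idim X+\codomdim X.$$
\end{enumerate}
\end{theorem}

The QF-1 conjecture is phrased in \cite{CM} in terms of $\tau_g=\tau\Omega^{g-1}$ and $\tau_g^{-1}=\tau^{-1}\Omega^{1-g}$. The next lemma shows that this agrees with our formulation.

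\begin{lemma}\label{lem:C1}
For a higher Auslander algebra $A$ of global dimension $g$, each of the three conditions \textup{(C1)}, $\idim\tau_g^{-1}(A)\leq g-1$ and $\pdim\tau_g(DA)\leq g-1$ is equivalent to $\cU\cap\cV=\emptyset$.
\end{lemma}
\begin{proof}
The simple quotients of $\underline{A}$ are the modules in $\cV$. Hence $\cU\cap \cV=\emptyset$ means that $\codomdim\underline{A}\geq 1$, which is (C1) by Theorem \ref{thm:AB}(2). We have $\add\tau_g^{-1}(A)=\add\underline{A}$ by \cite[Lemma 3.6]{CM}, which settles the second condition. The third condition is the second one for $A^{op}$, and $D$ interchanges the roles of $\cU$ and $\cV$.
\end{proof}

\subsection{Cluster tilting modules}
A module $M$ over an algebra $B$ is \emph{$d$-cluster tilting} if $\add M$ consists exactly of the modules $X$ with $\Ext_B^i(X,M)=0$ for $0<i<d$, and also exactly of those with $\Ext_B^i(M,X)=0$ for $0<i<d$. If such a module exists and $\gldim B\leq d$, then $B$ is \emph{$d$-representation-finite}. In this case $\add M$ is unique \cite{I}. For $B$ not semisimple and $M$ basic, $\End_B(M)$ is a higher Auslander algebra of global dimension $d+1$. We call it the higher Auslander algebra of $B$.

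\subsection{Torsion pairs}
The torsion pair $(\cT,\cF)$ \emph{generated} by a class $\cW$ of modules has $\cF=\{F\mid\Hom(\cW,F)=0\}$. The class $\cT$ then consists of the modules filtered by quotients of modules in $\add\cW$. A torsion pair is \emph{splitting} if every indecomposable module lies in $\cT$ or in $\cF$, or equivalently if $\Ext^1(\cF,\cT)=0$. In that case an indecomposable module that receives a non-zero map from $\cT$ lies in $\cT$.

\subsection{The strong global dimension}
Let $\Lambda$ have finite global dimension. We represent each non-zero $X\in D^b(\rmod\Lambda)$ by its minimal complex of projectives. Then $X^{-k}\neq 0$ if and only if $\Hom(X,L[k])\neq 0$ for some simple module $L$. The \emph{length} $\ell(X)$ is the difference between the largest and the smallest degree of a non-zero term. We write $\sgldim\Lambda$ for the supremum of $\ell(X)$ over all indecomposable $X$. The following observation is well known.

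\begin{lemma}\label{lem:trunc}
If $1\leq n\leq\sgldim\Lambda$, then there is an indecomposable complex of length $n$.
\end{lemma}
\begin{proof}
Let $X$ be indecomposable of length $m\geq 2$, placed in degrees $-m,\dots,0$. Delete $X^0$ and choose an indecomposable summand $Y$ of the remaining complex with $Y^{-m}\neq 0$. If $Y^{-1}$ were zero, then $Y$ would be a proper summand of $X$. Hence $\ell(Y)=m-1$, and we conclude by induction.
\end{proof}

By \cite[Theorem 3.2]{HZ}, $\sgldim\Lambda$ is finite if and only if $\Lambda$ is \emph{piecewise hereditary}, that is, derived equivalent to a hereditary abelian category. If $K$ is algebraically closed and $\Lambda$ is connected, this category can be taken to be the module category of a path algebra or the category of coherent sheaves on a weighted projective line \cite{HR,H01}.

\section{QF-1 algebras of global dimension at most three}

Together with Morita's criterion, the following result proves Theorem \ref{thmA}. As in \cite{Z} and \cite{CM}, the argument uses a torsion pair. We take a larger torsion class than the one generated by the projective-injective modules, and we apply it to a syzygy.

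\begin{theorem}\label{thm:three}
Let $A$ be an algebra with $\gldim A\leq 3$. The following are equivalent:
\begin{enumerate}
\item Every indecomposable module satisfies \eqref{eq:morita}.
\item Every indecomposable module of length at most two satisfies \eqref{eq:morita}.
\item $\Hom_A(T,S)=0=\Ext_A^1(T,S)$ for all $T\in\cU$ and $S\in\cV$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). A module in $\cU\cap\cV$ violates \eqref{eq:morita}, and so does a module of length two with top in $\cU$ and socle in $\cV$. Hence (2) implies (3).

Assume (3), and let $Q$ be the sum of the indecomposable projective-injective modules. Since $\cU\cap\cV=\emptyset$, there is an exact sequence
\begin{equation}\label{eq:N}
0\to N\to Q_0\to\underline{A}\to 0
\end{equation}
with $Q_0\in\add Q$. Let $(\cT,\cF)$ be the torsion pair generated by $Q\oplus N$.

Let $X$ be an $\overline{A}$-module. By (3) and induction on the length, we have $\Hom_A(X,\underline{A})=0=\Ext_A^1(X,\underline{A})$. Since $Q$ is injective, \eqref{eq:N} gives
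\begin{equation}\label{eq:vanish}
\Ext_A^1(X,Q\oplus N)=0=\Ext_A^2(X,Q\oplus N).
\end{equation}

\textbf{Claim 1.} \emph{$\Ext_A^2(X,\cT)=0$ for every $\overline{A}$-module $X$.}

The module $X$ has no submodule in $\cV$, so it embeds in a projective module and $\pdim X\leq 2$. Therefore $\Ext_A^2(X,-)$ is right exact, and the claim follows from \eqref{eq:vanish}.

\textbf{Claim 2.} \emph{Every module in $\cF$ has dominant dimension at least two, and $(\cT,\cF)$ is splitting.}

Let $X\in\cF$. Applying $\Hom_A(-,X)$ to \eqref{eq:N} gives $\Hom_A(\underline{A},X)=0=\Ext_A^1(\underline{A},X)$. Thus $\domdim X\geq 2$ by Theorem \ref{thm:AB}(1). In particular $X$ is a second syzygy, so $\pdim X\leq 1$ and $\Ext_A^1(X,-)$ is right exact. Moreover, $X$ is an $\overline{A}$-module because $\Hom_A(Q,X)=0$. Now \eqref{eq:vanish} yields $\Ext_A^1(X,\cT)=0$, which proves the claim.

Let $W$ be an indecomposable module with a submodule $S\in\cV$. We show that $W$ is generated by $Q$. Let $W'$ be the trace of $Q$ in $W$. Then $W/W'$ is an $\overline{A}$-module, so $S\subseteq W'$. Choose an indecomposable summand $H$ of $W'$ with $\domdim H=0$. The projective cover $Q_1$ of $H$ lies in $\add Q$. As $H$ is indecomposable and not projective-injective, $Q_1$ is also the injective hull of $\Omega H$. The module $\Omega H$ has no injective summand and its cosyzygy is $H$. So $\Omega H$ is indecomposable of dominant dimension one.

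By Claim 2 we have $\Omega H\in\cT$, and Claim 1 gives
$$\Ext_A^1(W/W',H)\cong\Ext_A^2(W/W',\Omega H)=0.$$
Hence the projection $W'\to H$ extends to $W$, and $H$ is a summand of $W$. It follows that $W=H$ has positive codominant dimension.
\end{proof}

Condition (C2) implies condition (3) above. So \cite[Theorem C]{CM}, and the computer test based on it in the appendix of \cite{CM}, are valid for $g\leq 3$.

\section{A two-sided Auslander-Buchsbaum formula}

In this section and the next, $B$ is a $d$-representation-finite algebra with basic $d$-cluster tilting module $M$, and we put
$$A=\End_B(M),\qquad g=d+1,\qquad \Lambda=\overline{A}.$$
Our aim here is to compute the left hand side of \eqref{eq:morita} in the derived category of $\Lambda$ (Proposition \ref{prop:formula}).

We first recall the repetitive algebra $R$ of $\Lambda$ from \cite[Chapter II]{H88}. An $R$-module is a family $(X_i)_{i\in\ZZ}$ of $\Lambda$-modules, almost all zero, with maps $X_i\otimes_\Lambda D\Lambda\to X_{i-1}$ whose consecutive composites vanish. A simple $R$-module is concentrated in one index, which we call its \emph{level}. We identify $\rmod\Lambda$ with the modules concentrated in index $0$. Projective and injective $R$-modules coincide. The Nakayama functor $\sigma$ raises the index by one, and the injective hull of a simple module $S$ has top $\sigma S$.

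Let $\cD$ be the stable category of $R$. We represent its objects by modules without projective summands. Its shift is $[1]=\Omega^{-1}$, and we have
\begin{equation}\label{eq:serre}
\tau=\sigma[-2],\qquad \Hom_{\cD}(X,Y)\cong D\Hom_{\cD}(Y,\sigma X[-1]).
\end{equation}
If $X$ and $Y$ have no projective summands and one of them is simple, then $\Hom_\cD(X,Y)=\Hom_R(X,Y)$. We put $\pi=[g+1]$.

The next proposition is essentially due to Iyama and Oppermann \cite[Section 4]{IO}. We include a proof of the form we need.

\begin{proposition}\label{prop:window}
The algebra $\Lambda$ is connected and has finite global dimension, and $\pi$ permutes the simple $R$-modules. There is a finite set $\cC$ of simple $R$-modules with the following properties.
\begin{enumerate}
\item The sets $\pi^i\cC$, $i\in\ZZ$, partition the simple modules, and $\bigcup_{i\geq 0}\pi^i\cC$ is the set of simple modules of non-negative level.
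\item The projective cover of $S\in\pi^i\cC$ has its composition factors in $\pi^i\cC\cup\pi^{i-1}\cC$. The injective hull of $S$ has its composition factors in $\pi^i\cC\cup\pi^{i+1}\cC$.
\item The category $\rmod A$ can be identified with the category of $R$-modules having all composition factors in $\cC$. This identification preserves all $\Ext$-groups.
\item The set $\cU$ consists of the simple modules of level $0$, and $\sigma\cV=\pi\cU$. For $S\in\cC\setminus\cV$, the injective hull of $S$ over $R$ is an $A$-module.
\end{enumerate}
\end{proposition}
\begin{proof}
By \cite[Theorem 1.21]{I}, $\cX=\add\{M[di]\mid i\in\ZZ\}$ is a $d$-cluster tilting subcategory of $D^b(\rmod B)$. Let $\Se=-\otimes_B^{\mathbf{L}}DB$ be the Serre functor. By Serre duality, every $d$-cluster tilting subcategory is stable under $\Se[-d]$ and its inverse. Thus $\Se\cX=\cX$.

For an indecomposable $X\in\add M[di]$ put $\deg X=i$. As $\gldim B\leq d$, a non-zero map between indecomposable objects of $\cX$ raises the degree by $0$ or $1$. In particular $\deg \Se X-\deg X\in\{0,1\}$. For an indecomposable summand $X$ of $M$, the object $\Se^{-1}X=\RHom_B(DB,X)$ has degree $0$ if and only if $X$ is injective. Dually, $\Se X$ has degree $0$ if and only if $X$ is projective.

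Let $N\neq 0$ be the sum of the non-injective indecomposable summands of $M$. Then $\Hom_B(DB,N)=H^0(\Se^{-1}N)=0$. Hence $\Lambda=\End_B(N)=\Hom_B(M,N)$ is a projective $A$-module, and so $\gldim\Lambda\leq g$.

Consider an $\Se$-orbit of indecomposable objects of $\cX$. If it contains no summand of $N$, then the degree never passes from $-1$ to $0$ along it. The degree is then eventually constant in one direction, so the orbit is finite. Otherwise the orbit is infinite and contains exactly one summand of $N$. Suppose that there is a non-zero map, in either direction, between an object $X$ in a finite orbit and an object in an infinite orbit. Applying powers of $\Se$ gives non-zero maps between $X$ and infinitely many indecomposable objects, which is impossible. The category $\cX$ is connected, because $A$ is connected and $\Hom(\Se^{-1}N,N)\neq 0$. So there are no finite orbits, and $\cX=\add\{\Se^iN\mid i\in\ZZ\}$.

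The summands of $\Se^iN$ have non-negative degree if and only if $i\geq 0$. Therefore $\Hom(N,\Se^iN)$ vanishes for $i<0$. By Serre duality it vanishes for $i>1$, and it is the bimodule $D\Lambda$ for $i=1$. This identifies $\rmod R$ with the category of finitely presented contravariant functors on $\cX$, and it shows that $\Lambda$ is connected. The simple functor $S_X$ at an indecomposable $X\in\add\Se^iN$ has level $i$, and $\sigma S_X=S_{\Se X}$.

By \cite[Theorem 1]{GKO}, $\cX$ is $(d+2)$-angulated with suspension $[d]$. So a map $X_1\to X$ presenting $S_X$ extends to a sequence
$$X_1[-d]\to X[-d]\to X_{d+1}\to\dots\to X_1\to X$$
in $\cX$ whose sequence of representable functors is exact. Hence $\Omega^{d+2}S_X\cong S_{X[-d]}$. In other words, $\pi S_X\cong S_{X[d]}$.

Put $\cC=\{S_X\mid\deg X=0\}$. Then (1), (2) and the first part of (3) follow. The minimal projective resolution of an $A$-module over $R$ involves only objects of degree at most $0$. Restriction to $\add M$ turns it into a projective resolution over $A$, without changing the maps to $A$-modules. This proves (3).

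The sets $\cU$ and $\cV$ correspond to the non-injective and the non-projective summands of $M$, respectively. The computation of degrees above thus gives the first two assertions of (4). Finally, if $X$ is a projective $B$-module, then the injective hull $\Hom(-,\Se X)$ of $S_X$ vanishes on $M[-d]$, since $\Se X$ is an injective $B$-module.
\end{proof}

Since $\gldim\Lambda$ is finite, Happel's theorem \cite[Chapter II]{H88} provides a triangle equivalence $\cD\simeq D^b(\rmod\Lambda)$ that is the identity on $\rmod\Lambda$. We use it as an identification and write $(\cD^{\leq 0},\cD^{\geq 0})$ for the standard $t$-structure.

\begin{lemma}\label{lem:levels}
\begin{enumerate}
\item Simple $R$-modules of level at least $0$ lie in $\cD^{\leq 0}$. Those of level at most $0$ lie in $\cD^{\geq 0}$.
\item An $R$-module $X$ without projective summands lies in $\cD^{\leq -1}$ if and only if it has no simple quotient of level at most $0$.
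\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:serre}, $\sigma[-1]$ is the Serre functor $-\otimes^{\mathbf L}_\Lambda D\Lambda$. Thus $\sigma$ preserves $\cD^{\leq 0}$ and $\sigma^{-1}$ preserves $\cD^{\geq 0}$. This gives (1) and the ``only if'' part of (2). Conversely, suppose that all simple quotients of $X$ have positive level. Then all composition factors of its projective cover have non-negative level. Hence $X[-1]=\Omega X\in\cD^{\leq 0}$.
\end{proof}

The bijection in the next result is also a consequence of an equivalence of categories due to Silberberg \cite[Corollary 6.1]{Si}.

\begin{proposition}\label{prop:formula}
The indecomposable $A$-modules $X$ that are not projective-injective correspond bijectively to the indecomposable minimal complexes of projective $\Lambda$-modules concentrated in degrees $-g,\dots,0$. They satisfy
$$\domdim X+\codomdim X+\ell(X)=g.$$
\end{proposition}
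\begin{proof}
By Proposition \ref{prop:window}(4), an $A$-module is projective-injective if and only if it is projective over $R$. Let $X$ be an indecomposable $A$-module that is not, and let $L\in\cU$. The space $\Hom_\cD(X,L[k])$ vanishes for $k<0$ by Lemma \ref{lem:levels}(1), and it equals $\Ext_A^k(X,L)$ for $k\geq 0$. So $X^{-k}\neq 0$ if and only if the $k$-th term of the minimal projective resolution of $X$ over $A$ is not injective. The smallest such $k$ is $\codomdim X$ and the largest is $\pdim X\leq g$. The formula now follows from Theorem \ref{thm:AB}(2).

Conversely, let $X\in\cD$ be indecomposable with terms in degrees $-g,\dots,0$, and let $S\in\pi^i\cC$. If $i<0$, then $\sigma S\in\cD^{\geq 0}$, and so $\Hom_R(S,X)=0$ by \eqref{eq:serre}. If $i>0$, then $S\in\cD^{\leq -g-1}$, and so $\Hom_R(X,S)=0$. Applying Proposition \ref{prop:window}(2) to the injective hull and to the projective cover of $X$, we see that all composition factors of $X$ lie in $\cC$.
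\end{proof}

\section{QF-1 algebras and \texorpdfstring{$d$}{d}-representation-finite algebras}

In this section we prove Theorem \ref{thmC} and its corollary. We need two constructions of splitting torsion pairs in $\rmod R$. Both use the Auslander-Reiten formulas
$$\Ext_R^1(Y,X)\cong D\Hom_\cD(\tau^{-1}X,Y)\cong D\Hom_\cD(X,\tau Y).$$

Let $\cY$ be the class of indecomposable $R$-modules that have a simple quotient of level at most $0$. By Lemma \ref{lem:levels}(2), its non-projective members are the indecomposable objects outside $\cD^{\leq -1}$. In particular, $\Omega Y\in\add\cY$ for all $Y\in\cY$.

\begin{lemma}\label{lem:split1}
The class $\cT_{\cY}=\{X\in\rmod R\mid\Hom_R(X,\cY)=0\}$ is the torsion class of a splitting torsion pair. It is closed under $\tau^{-1}$ and $\Omega^{-1}$.
\end{lemma}
\begin{proof}
The class is closed under quotients and extensions, so it is a torsion class. Fix $X\in\cT_\cY$, and let $\cS$ be the set of all simple quotients of modules in $\cY$.

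\textbf{Claim 1.} \emph{$\Ext_R^1(Y,X)=0$ for all $Y\in\cY$.}

Let $0\to X\to E\to Y\to 0$ be exact. As $E$ has a simple quotient of level at most $0$, we can write $E=E_1\oplus E_2$ with $E_1\in\cY$. Then $X\subseteq E_2$, and so $Y\cong E_1\oplus E_2/X$. Since $Y$ is indecomposable, $X=E_2$ and the sequence splits.

\textbf{Claim 2.} \emph{For $S\in\cS$ we have $\Ext_R^1(\Omega S,X)=0$ and $\tp\Omega S\in\add\cS$.}

Choose an epimorphism $Y\to S$ with $Y\in\cY$ of minimal length. Write its kernel as $Y_1\oplus Y_2$, where $Y_1\in\add\cY$ and $Y_2$ has no summand in $\cY$. Every map from $Y$ to a simple module of level at most $0$ vanishes on $Y_2$. Hence $Y/Y_2$ has a summand $Z\in\cY$.

Suppose that $Y_2\neq 0$. Then $Z$ is shorter than $Y$, so the map $Z\to S$ is zero. Thus $Z$ lies in the image of the monomorphism $Y_1\to Y/Y_2$. It follows that the projection $Y\to Z$ has a section, which is absurd as $Y$ is indecomposable. So $Y_2=0$.

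Let $P\to Y$ be a projective cover, and let $E$ be the kernel of $P\to S$. Then $\Omega S$ is a summand of $E$, and there is an exact sequence $0\to\Omega Y\to E\to Y_1\to 0$. Both end terms lie in $\add\cY$. Therefore $\tp E\in\add\cS$, and $\Ext_R^1(E,X)=0$ by Claim 1.

\textbf{Claim 3.} \emph{$\tau^{-1}X\in\cT_\cY$.}

Let $\cP$ be the class of projective modules with top in $\add\cS$. Consider a map $f\colon\tau^{-1}X\to P$ with $P\in\cP$. Its image lies in $\rad P=\Omega(\tp P)$, because $\tau^{-1}X$ has no projective summand. By Claim 2 and the Auslander-Reiten formula, $f$ factors through the projective cover of $\rad P$, and this cover lies in $\cP$ again. By induction, the image of $f$ lies in $\rad^nP$ for all $n$. Hence $\Hom_R(\tau^{-1}X,\cP)=0$. By Claim 1, every map from $\tau^{-1}X$ to a module $Y\in\cY$ factors through the projective cover of $Y$, which lies in $\cP$. This proves Claim 3.

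For a torsion-free module $F$ we now get $\Ext_R^1(F,X)\cong D\Hom_\cD(\tau^{-1}X,F)=0$, so the torsion pair is splitting. Every indecomposable summand of the injective hull of $X$ receives a non-zero map from $X$. Thus the hull and its quotient $\Omega^{-1}X$ lie in $\cT_\cY$.
\end{proof}

\begin{lemma}\label{lem:split2}
Let $\cW$ be a class of indecomposable non-projective $R$-modules that is closed under $\tau^{-1}$. Assume that $\Omega^{-1}S\in\cW$ for every simple submodule $S$ of a module in $\cW$. Then the torsion pair $(\cT,\cF)$ generated by $\cW$ is splitting.
\end{lemma}
\begin{proof}
By the Auslander-Reiten formula, it suffices to show that $\tau F\in\cF$ for all $F\in\cF$. Let $N$ be the trace of $\cW$ in $\tau F$, and choose $f\colon W\to\tau F$ with $W\in\add\cW$ and image $N$. We have $\Hom_\cD(W,\tau F)\cong\Hom_\cD(\tau^{-1}W,F)=0$. So $f$ extends to a map $f'\colon I\to\tau F$ on the injective hull $I$ of $W$.

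As $\tau F$ has no injective summand, $f'$ factors through $I/\soc I=\Omega^{-1}(\soc W)\in\add\cW$. Hence $f'(I)\subseteq N$. As $W$ has no projective summand, $W\subseteq\rad I$. Therefore $N=f'(W)\subseteq\rad N$, and so $N=0$.
\end{proof}

We can now prove Theorem \ref{thmC}.

\begin{theorem}\label{thm:test}
The following are equivalent:
\begin{enumerate}
\item $A$ is QF-1.
\item $\sgldim\Lambda\leq g-1$.
\item There is a function $h\colon\cC\to\ZZ$ satisfying \textup{(H1)}, \textup{(H2)} and \textup{(H3)}.
\item There is a splitting torsion pair $(\cT,\cF)$ in $\rmod A$ with $\cV\subseteq\cT$ and $\cU\subseteq\cF$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:window}, we have $\Ext_A^k(S,T)=\Hom_\cD(S,T[k])$ for $S,T\in\cC$ and $k\geq 0$. Moreover, (H2) says that $h(\sigma S)\leq h(S)+2$ for all $S\in\cC\setminus\cV$.

\smallskip
$(1)\Rightarrow(2)$. Suppose that $\sgldim\Lambda\geq g$. By Lemma \ref{lem:trunc} there is an indecomposable complex of length $g$, and we place it in degrees $-g,\dots,0$. By Proposition \ref{prop:formula} it corresponds to an indecomposable $A$-module violating \eqref{eq:morita}.

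\smallskip
$(2)\Rightarrow(3)$. We first show that $\cV\subseteq\cT_\cY$. Let $S\in\cV$ and write $\sigma S=L[g+1]$ with $L\in\cU$. Let $Y\in\cY$. If $Y$ is projective, then its socle has negative level, and so $\Hom_R(S,Y)=0$. Otherwise, the complex $Y$ has a non-zero term in some non-negative degree. By (2) its term in degree $-g$ vanishes. Hence $\Hom_R(S,Y)\cong D\Hom_\cD(Y,L[g])=0$.

For $S\in\cC$ we define
$$h(S)=\max\{j\in\ZZ\mid S[-j]\in\cT_\cY\}.$$
This maximum exists. Indeed, $\sigma^iS\in\cV$ for some $i\geq 0$, and then $S[2i]=\tau^{-i}\sigma^iS$ lies in $\cT_\cY$. On the other hand, $S[-j]$ lies in $\cY$ for large $j$. By Lemma \ref{lem:split1}, we have $S[-j]\in\cT_\cY$ if and only if $j\leq h(S)$.

Since $\cV\subseteq\cT_\cY$ and $\cU\subseteq\cY$, the function $h$ is non-negative on $\cV$ and negative on $\cU$. This gives (H3). Condition (H2) follows from $\tau^{-1}\sigma S=S[2]$. Now let $\Hom_\cD(S,T[k])\neq 0$. Then also $\Hom_\cD(\tau^{-1}T,S[1-k])\neq 0$ by \eqref{eq:serre}. Shifting gives non-zero maps
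$$S[-h(S)]\to T[k-h(S)]\quad\text{and}\quad \tau^{-1}T[-h(T)]\to S[1-k-h(T)].$$
Their sources lie in $\cT_\cY$. Since the torsion pair is splitting, so do their targets. Thus $h(S)-k\leq h(T)$ and $h(T)+k-1\leq h(S)$, which is (H1).

\smallskip
$(3)\Rightarrow(4)$. After adding a constant, we may assume that $h$ is non-negative on $\cV$ and negative on $\cU$. We extend $h$ to all simple $R$-modules by the rule $h(\pi S)=h(S)+g+1$.

\textbf{Claim 1.} \emph{$h(\sigma S)\leq h(S)+2$ for every simple $R$-module $S$.}

We may assume that $S\in\cC$, and by (H2) that $S\in\cV$. Write $\sigma S=\pi L$ with $L\in\cU$. Then $\Ext_A^g(S,L)\cong D\Hom_\cD(S,S)\neq 0$. Hence $h(S)\geq h(L)+g-1=h(\sigma S)-2$ by (H1).

\textbf{Claim 2.} \emph{If $S,T$ are simple $R$-modules, $k\in\ZZ$ and $\Hom_\cD(S,T[k])\neq 0$, then $h(S)-h(T)\geq k-1$.}

Replacing $S$ and $T$ by images under powers of $\pi$, and changing $k$ accordingly, we may assume that $S,T\in\cC$. For $k\geq 0$ the claim is part of (H1). Let $k<0$. By \eqref{eq:serre} we have $\Hom_\cD(T,\sigma S[-1-k])\neq 0$. Write $\sigma S=\pi^\varepsilon S'$ with $S'\in\cC$ and $\varepsilon\in\{0,1\}$. Then
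$$\Ext_A^{\varepsilon(g+1)-1-k}(T,S')\neq 0,$$
and (H1) gives $h(T)-h(\sigma S)\leq -1-k$. Together with Claim 1, this proves Claim 2.

Consider the class
$$\cW=\{S[-j]\mid S \text{ is a simple $R$-module and } j\leq h(S)\}.$$
It contains $\cV$. It is closed under $\tau^{-1}=\sigma^{-1}[2]$ by Claim 1. If $T$ is a simple submodule of $S[-j]\in\cW$, then $h(T)\geq h(S)-j-1\geq -1$ by Claim 2, and so $T[1]\in\cW$. By Lemma \ref{lem:split2}, the torsion pair generated by $\cW$ is splitting.

We check that each $L\in\cU$ is torsion-free. Every module in $\cW$ can be written as $S[-j]$ with $S\in\cC$ and $j\leq h(S)$. Suppose that it has a non-zero map to $L$. Then $j\geq 0$, because $S\in\cD^{\leq 0}$, and $\Ext_A^j(S,L)\neq 0$. Now (H1) gives $h(L)\geq h(S)-j\geq 0$, a contradiction. Restricting the torsion pair to $\rmod A$ proves (4).

\smallskip
$(4)\Rightarrow(1)$. A module in $\cT$ has no quotient in $\cU$, and a module in $\cF$ has no submodule in $\cV$. So every indecomposable module satisfies \eqref{eq:morita}.
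\end{proof}

We write $|A|$ for the number of simple $A$-modules.

\begin{corollary}\label{cor:class}
Let $K$ be algebraically closed.
\begin{enumerate}
\item The algebra $A$ is determined up to isomorphism by $\Lambda$ and $g$.
\item If $A$ is QF-1, then one of the following holds:
\begin{enumerate}
\item $\Lambda$ is derived equivalent to the path algebra of a Dynkin quiver with Coxeter number $c$, and $|A|=\frac{c}{2c-2}(g+1)|\Lambda|$.
\item $\Lambda$ is derived equivalent to a tubular canonical algebra, and $|A|=\frac12(g+1)|\Lambda|$.
\end{enumerate}
\item Every algebra of one of these derived types occurs in \textup{(2)} for infinitely many $g$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Proposition \ref{prop:window}(1), the set $\cC$ consists of the simple modules $S$ of non-negative level for which $\pi^{-1}S$ has negative level. So $\rmod A$ depends only on $\Lambda$ and $g$, which proves (1).

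Let $A$ be QF-1. Then $\Lambda$ is piecewise hereditary by Theorem \ref{thm:test} and \cite{HZ}. Some power of $\pi$ preserves each of the finitely many $\sigma$-orbits of simple $R$-modules, and no non-zero shift fixes a non-zero object of $\cD$. Hence every simple $\Lambda$-module is sent to a shift of itself by a non-zero power of $\tau$. So $\tau$ has finite order on the Grothendieck group of $\cD$.

For a path algebra this forces Dynkin type, since otherwise the modules $\tau^{-i}P$, with $P$ indecomposable projective, have pairwise distinct dimension vectors. On a weighted projective line, $\tau$ changes the degree of a line bundle by a constant that vanishes only in the tubular case \cite{GL}. This gives the two derived types.

In both cases $\Lambda$ is fractionally Calabi-Yau. More precisely, $\sigma^a$ and $[b]$ agree on objects, where $(a,b)=(c,2c-2)$ in the Dynkin case, and $(a,b)=(p,2p)$ in the tubular case, with $p$ the least common multiple of the weights. Counting the orbits of $\sigma^{a(g+1)}=\pi^b$ on the simple $R$-modules gives $a(g+1)|\Lambda|=b|A|$. This proves (2).

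Finally, let $\Gamma$ be an algebra of one of these derived types. Then $\sgldim\Gamma$ is finite, and $\Gamma$ is fractionally Calabi-Yau. By Chan, Iyama and Marczinzik \cite[Proposition 3.7]{CIM}, for infinitely many $d$ some replicated algebra of $\Gamma$ is the higher Auslander algebra of a $d$-representation-finite algebra. Its costable algebra is $\Gamma$. By Theorem \ref{thm:test} it is QF-1 as soon as $d\geq\sgldim\Gamma$.
\end{proof}

\section{Examples}

In this section we prove Theorem \ref{thmB}. The arguments are independent of the previous two sections. We begin with the counterexamples to the QF-1 conjecture.

For $g\geq 3$, let $E_g$ be the algebra with quiver
\[
\begin{tikzcd}[column sep=1em,row sep=1em]
a_{g-3}\ar[r]&\cdots\ar[r]&a_0\ar[dr]&&u\ar[rr]&&v\ar[dr]&&p_0\ar[r]&\cdots\ar[r]&p_{g-3}\\
&&&x\ar[ur]\ar[rr]&&w\ar[rr]&&y\ar[ur]\ar[dr]&&&\\
b_{g-2}\ar[r]&\cdots\ar[r]&b_0\ar[ur]&&&&&&q_0\ar[r]&\cdots\ar[r]&q_{g-2}
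\end{tikzcd}
\]
and the following relations, where a path is written as its sequence of vertices. We impose $xuvy=xwy$. A path of length at least two is zero unless it is a subpath of one of
$$a_0xu,\qquad b_0xw,\qquad xuvy,\qquad xwy,\qquad vyp_0,\qquad wyq_0.$$
This is a special biserial algebra with $4g-1$ vertices.

\begin{proposition}\label{prop:conj}
The algebra $E_g$ is a higher Auslander algebra of global dimension $g$. It satisfies \textup{(C1)}, it fails \textup{(C2)}, and it is not QF-1.
\end{proposition}
\begin{proof}
We write $S(z)$, $P(z)$ and $I(z)$ for the simple, projective and injective module at a vertex $z$, so that $P(z)$ is spanned by the paths starting at $z$. From the list of non-zero paths we read off
\begin{gather*}
P(a_0)=I(u),\quad P(b_0)=I(w),\quad P(x)=I(y),\\
P(v)=I(p_0),\quad P(w)=I(q_0).
\end{gather*}
For an arrow $z\to z'$ inside one of the four chains $(a_i)$, $(b_i)$, $(p_i)$, $(q_i)$, we have $P(z)=I(z')$ and an exact sequence
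\begin{equation}\label{eq:tail}
0\to S(z')\to P(z)\to S(z)\to 0.
\end{equation}
The remaining indecomposable projective modules are $P(y)$, $P(u)$, $S(p_{g-3})$ and $S(q_{g-2})$. The remaining indecomposable injective modules are $S(a_{g-3})$, $S(b_{g-2})$, $I(x)$ and $I(v)$. Thus, in terms of vertices,
$$\cU=\{y,u,p_{g-3},q_{g-2}\},\qquad \cV=\{a_{g-3},b_{g-2},x,v\}.$$

There are exact sequences, with maps given by paths up to sign,
\begin{gather*}
0\to P(y)\to P(v)\oplus P(w)\to P(x)\to P(a_0)\to S(a_0)\to 0,\\
0\to P(u)\to P(x)\to P(b_0)\to S(b_0)\to 0,\\
0\to S(p_0)\to P(v)\to P(x)\to P(a_0)\oplus P(b_0)\to I(x)\to 0,\\
0\to S(q_0)\to P(w)\to P(x)\to I(v)\to 0.
\end{gather*}
We splice them with the sequences \eqref{eq:tail} along the chains $(a_i)$, $(b_i)$, $(p_i)$ and $(q_i)$, respectively. This yields the minimal injective coresolutions of the four indecomposable projective non-injective modules. Each consists of $g$ projective-injective terms followed by one non-projective injective term. So $\domdim E_g=\idim E_g=g$. The quiver is acyclic, so the global dimension is finite and hence equal to $g$.

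Since $\cU\cap\cV=\emptyset$, condition (C1) holds by Lemma \ref{lem:C1}. The arrow $u\to v$ gives a quotient of $P(u)$ of length two with top in $\cU$ and socle in $\cV$. So both (C2) and \eqref{eq:morita} fail.
\end{proof}

The second family consists of duplicated algebras. For an algebra $\Gamma$, put $\nu=-\otimes_\Gamma D\Gamma$ and $\nu^{-1}=\Hom_\Gamma(D\Gamma,-)$. The modules over the \emph{duplicated algebra}
$$\Gamma^{(1)}=\begin{pmatrix}\Gamma&D\Gamma\\0&\Gamma\end{pmatrix}$$
are the triples $(X,Y,\varphi\colon\nu X\to Y)$, and we omit $\varphi$ when it is zero. The projective-injective modules are the triples $(P,\nu P,\mathrm{id})$ with $P$ projective. The other indecomposable projective modules have the form $(0,P)$ with $P$ projective, and the other indecomposable injective modules have the form $(I,0)$ with $I$ injective. Hence $\cU$ consists of the simple modules $(0,T)$, and $\cV$ consists of the simple modules $(S,0)$. In particular, $\cU\cap\cV=\emptyset$ and (C2) holds.

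\begin{lemma}\label{lem:dup}
If $\gldim\Gamma\geq 3$, then some indecomposable $\Gamma^{(1)}$-module violates \eqref{eq:morita}.
\end{lemma}
\begin{proof}
Some left $\Gamma$-module has a non-projective second syzygy. As the kernel of a map between projective modules, this syzygy has the form $\Hom_\Gamma(Z,\Gamma)$. Passing to a summand, we find an indecomposable module $Z$ such that $\nu Z=D\Hom_\Gamma(Z,\Gamma)$ is not injective. Then $Z$ is not projective. So there are non-split exact sequences
$$0\to S\to X\to Z\to 0\qquad\text{and}\qquad 0\to\nu Z\to Y\to T\to 0$$
with $S$ and $T$ simple. Let $W=(X,Y,\varphi)$, where $\varphi$ is the composite $\nu X\twoheadrightarrow\nu Z\hookrightarrow Y$. Then $W$ has the submodule $(S,0)$ and the quotient $(0,T)$.

Suppose that all indecomposable summands of $W$ satisfy \eqref{eq:morita}. Then $W=W_1\oplus W_2$, where $W_1$ has no quotient in $\cU$ and $W_2$ has no submodule in $\cV$. Let $(\alpha,\beta)\in\End(W)$ be the projection onto $W_1$. Then $\alpha$ is the identity on $S$, and $\beta(Y)\subseteq\nu Z$. The idempotent endomorphism of $Z$ induced by $\alpha$ is $0$ or $1$. If it is $0$, then $\alpha$ is a retraction of $X$ onto $S$. If it is $1$, then $\beta\varphi=\varphi\,\nu(\alpha)=\varphi$, so $\beta$ is a retraction of $Y$ onto $\nu Z$. Both cases contradict the choice of the sequences.
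\end{proof}

We apply this to tensor powers of a path algebra, a construction studied by Herschend and Iyama \cite{HI}. That their duplicated algebras are higher Auslander algebras is a special case of \cite[Theorem 3.1]{CIM}, and we verify it directly.

\begin{proposition}\label{prop:dup}
Let $g\geq 4$, let $H$ be the path algebra of the quiver $1\leftarrow 0\to 2$, and let $\Gamma=H^{\otimes(g-1)}$. Then $\Gamma^{(1)}$ is a higher Auslander algebra of global dimension $g$. It satisfies \textup{(C1)} and \textup{(C2)}, and it is not QF-1.
\end{proposition}
\begin{proof}
Put $n=g-1$. We have $\Hom_H(DH,H)=0$ and $\Ext_H^1(DH,H)\cong\tau^{-1}H\cong DH$ as right modules. The quiver of $\Gamma$ is acyclic, so $\Gamma$ and $\Gamma^{(1)}$ have finite global dimension. By the K\"unneth formula, $\Ext_\Gamma^i(D\Gamma,\Gamma)$ vanishes for $i\neq n$, and it is isomorphic to $D\Gamma$ as a right module for $i=n$. In particular $\gldim\Gamma=n$.

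Let $0\to\Gamma\to I^0\to\dots\to I^n\to 0$ be the minimal injective coresolution. Let $Q^i=(\nu^{-1}I^i,I^i,\mathrm{ev})$, where $\mathrm{ev}$ is the evaluation isomorphism. These modules are projective-injective, and they form an exact sequence
$$0\to(0,\Gamma)\to Q^0\to\dots\to Q^n\to(D\Gamma,0)\to 0.$$
Hence $\Gamma^{(1)}$ has dominant, self-injective and global dimension $n+1=g$. We saw above that (C2) holds, and (C1) holds by Lemma \ref{lem:C1}. Since $n\geq 3$, Lemma \ref{lem:dup} shows that $\Gamma^{(1)}$ is not QF-1.
\end{proof}

Our last example shows that the hypothesis of Theorem \ref{thmC} cannot simply be removed.

\begin{example}\label{ex:cyclic}
Let $A$ be the cyclic Nakayama algebra with vertices $1,\dots,7$ and Kupisch series $[2,3,3,3,3,2,2]$. We denote a uniserial module by its composition factors, from top to socle. The only indecomposable injective non-projective module is $(2,3)$. Its successive syzygies are
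$$(4),\ (5,6),\ (7),\ (1),\ (2),\ (3,4),\ (5),\ (6,7).$$
The last one is the only indecomposable projective non-injective module. Also $\Omega(6)=(7)$ and $\Omega^2(3)=(6)$, so all simple modules have finite projective dimension. Thus $A$ is a higher Auslander algebra of global dimension $8$, with $\cU=\{(6)\}$ and $\cV=\{(3)\}$.

No uniserial module has top $(6)$ and socle $(3)$, so $A$ is QF-1. However, a function satisfying (H1) does not increase along arrows. It is therefore constant on the cyclic quiver of $A$, and it violates (H3).
\end{example}

\end{document}
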